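\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Ramanujan-type series for all the powers of $1/\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Ramanujan's series for $1/\pi$ with the factor $42n+5$ and Gourevitch's series for $1/\pi^3$ are the first two members of an infinite sequence of series, one for each odd power of $1/\pi$, all with argument $1/64$. Ramanujan's series with the factor $6n+1$ begins a second sequence, which contains every power of $1/\pi$. The coefficients are built from powers of complete elliptic integrals, but from $1/\pi^4$ onwards we show that their generating functions are not modular forms.
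\end{abstract}

\maketitle

\section{Introduction}
Write $c_n=(\frac12)_n/n!$. Our starting point is formed by the series
\begin{equation}\label{ram}
\sum_{n=0}^{\infty} c_n^3\,\frac{6n+1}{4^n}=\frac4\pi,\qquad\qquad
\sum_{n=0}^{\infty} c_n^3\,\frac{42n+5}{64^n}=\frac{16}\pi,
\end{equation}
\begin{equation}\label{gou}
\sum_{n=0}^{\infty} c_n^7\,\frac{168n^3+76n^2+14n+1}{64^n}=\frac{32}{\pi^3}.
\end{equation}
The series \eqref{ram} are due to Ramanujan [12], and they are the first two of those extended by Guillera in [9]. The series \eqref{gou} was found numerically by Gourevitch [8] and proved about twenty years later by Au [3].

Series for higher powers of $1/\pi$ can be derived from powers of modular forms [4], [5], [15]. Those which are not of this kind have appeared only sporadically: Guillera's series for $1/\pi^2$, their analogues in [1] and [2], the series \eqref{gou}, and the series of Cullen and Zhao for $1/\pi^4$; see [3], [7]. We know of none beyond $1/\pi^4$. Our main result, Identity 4, says that if
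\[
\sum_{n=0}^{\infty}u_r(n)z^n=(1-z)^{(r-1)/2}\Bigl(\,\sum_{n=0}^{\infty}c_n^3z^n\Bigr)^{r},
\]
then for every $r\ge0$ there is a polynomial $P_r\in\Q[n]$ such that
\[
\sum_{n=0}^{\infty}c_n\,u_r(n)^2\,\frac{P_r(n)}{64^n}=\frac1{\pi^{2r+1}}.
\]
As $u_0(n)=c_n$ and $u_1(n)=c_n^3$, the second series in \eqref{ram} and the series \eqref{gou} are the cases $r=0$ and $r=1$.

The proof has two parts. The first is a telescoping argument, in the spirit of the WZ-method [14], [9], into which we insert a power of Legendre's relation. That relation was used in a different way by Wan [13] to get series for $1/\pi$. The second part turns the resulting sums of products into a single square. It uses Birkhoff's connection matrix [6], and it follows Katz's idea [10] that a single Jordan block at the origin forces a large group on the side of the Mellin transform.

We begin with the telescoping. Fix an integer $a\ge1$ and put
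\[
L=1-x-y,\qquad K=(1-x)(1-y)=xy+L,\qquad D=\frac{\partial}{\partial x}-\frac{\partial}{\partial y},
\]
and $X(x)=x^a/(1-x)^{a-1}$. For a Laurent series $H(x,y)$ we denote by $\langle H\rangle_n$ the constant term of $H\,X(x)^{-n}X(y)^{-n}$, that is,
\[
\langle H\rangle_n=[x^{an}y^{an}]\,K^{(a-1)n}H .
\]
Finally, let
\[
R_n=(2n+1)\Bigl(1+x+y+\sum_{j=0}^{a-2}\frac{K^j}{(xy)^{j+1}}\Bigr)+\bigl(1-2(a-1)n\bigr)\frac{(x-y)^2}{K}.
\]

\begin{lemma}\label{tele}
Let $\Phi(x,y)$ be holomorphic and of polynomial growth for $\re x\le\frac34$, $\re y\le\frac34$. If $\Phi(x,1-x)$ is a constant $\kappa$, then
\[
\sum_{n=0}^{\infty}\frac{c_n}{4^n}\left\langle\frac{1}{\sqrt K}\Bigl(R_n\Phi+2xy(y-x)\frac{D\Phi}{L}\Bigr)\right\rangle_n=\frac{4\kappa}{\pi}.
\]
\end{lemma}

\begin{proof}
Let $G=\Phi/\sqrt K$ and
\[
S_n=8n\,\frac{c_n}{4^n}\Bigl\langle\frac{xy\,G}{L}\Bigr\rangle_n .
\]
Then $S_0=0$ and
\begin{equation}\label{diff}
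S_{n+1}-S_n=\frac{c_n}{4^n}\left\langle\Bigl((2n+1)\Bigl(\frac K{xy}\Bigr)^{a-1}-8nxy\Bigr)\frac GL\right\rangle_n .
\end{equation}
We have $DL=0$ and $D(xy)=DK=y-x$. A derivative has no residue, so
\[
n\Bigl\langle (y-x)\Bigl(1+(a-1)\frac LK\Bigr)H\Bigr\rangle_n=\langle xy\,DH\rangle_n
\]
for every $H$. With $H=(y-x)G/L$ this becomes
\[
2n\Bigl\langle (x-y)^2\Bigl(\frac1L+\frac{a-1}K\Bigr)G\Bigr\rangle_n
=\Bigl\langle\frac{xy}{L}\Bigl(-4G-\frac{(x-y)^2}{K}G+2(y-x)\frac{D\Phi}{\sqrt K}\Bigr)\Bigr\rangle_n .
\]
We substitute this in \eqref{diff}, using
\begin{gather*}
1-4xy=(x-y)^2+L(1+x+y),\\
1-4xy-\frac{xy(x-y)^2}{K}=L\Bigl(1+x+y+\frac{(x-y)^2}{K}\Bigr),
\end{gather*}
and we find that $S_{n+1}-S_n$ is the $n$th term of the series.

To find the limit of $S_n$ we write
\[
\Bigl\langle\frac{xy\,G}{L}\Bigr\rangle_n=\frac1{(2\pi i)^2}\oint_{|x|=1/4}\oint_{|y|=1/4}\frac{G\,dy\,dx}{L\,X(x)^nX(y)^n}.
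\]
For large $n$ we can open the first circle into the line $\re x=\frac12$, and then the second one into the line $\re y=\frac34$. On these lines $|X(x)|=|x|$, $|X(y)|\ge|y|$ and $|L|\ge\frac14$, so the new double integral is $O((8/3)^n)$. In the second step we cross the pole $y=1-x$. As $X(x)X(1-x)=x(1-x)$, it contributes
\[
\frac{\kappa}{2\pi}\int_{-\infty}^{\infty}\frac{dt}{(\frac14+t^2)^{n+1/2}}=\frac{\kappa}{2\pi}\cdot\frac{4^n}{n\,c_n}.
\]
Hence $S_n\to4\kappa/\pi$.
\end{proof}

\section{Identities for the powers of $1/\pi$}
For $0<s<1$ let $\sigma=s(1-s)$ and
\[
F(x)=\sum_{n=0}^{\infty}\frac{(s)_n(1-s)_n}{n!^2}\,x^n,\qquad E(x)=x(1-x)F'(x),
\]
\[
W=E(x)F(y)+F(x)E(y).
\]
The hypergeometric equation reads $E'=\sigma F$, and it gives
\begin{equation}\label{DW}
DW=(y-x)\,L\,F'(x)F'(y).
\end{equation}
So $W$ is constant on the line $L=0$. Letting $x\to0$ we obtain Legendre's relation
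\begin{equation}\label{leg}
W(x,1-x)=\frac{\sin\pi s}{\pi}.
\end{equation}

\subsection{Identity 1}
Let $a\ge1$ and $m\ge0$ be integers. Then
\begin{equation}\label{id1}
\sum_{n=0}^{\infty}\frac{c_n}{4^n}\left\langle\frac{1}{\sqrt K}\Bigl(R_nW^m+2m\frac{(x-y)^2}{K}E(x)E(y)W^{m-1}\Bigr)\right\rangle_n=\frac{4\sin^m\pi s}{\pi^{m+1}}.
\end{equation}
For every $\rho<a^a/(a-1)^{a-1}$ the terms are $O((2\rho)^{-2n})$. So the rates of convergence are at most $\frac14,\frac1{64},\frac4{729},\dots$ for $a=1,2,3,\dots$, whatever the value of $m$.

For $a=2$ and $s=\frac12$, the cases $m=0$ and $m=2$ begin
\[
\frac54+\frac{47}{2048}+\cdots=\frac4\pi,\qquad\qquad\frac18+\frac{259}{65536}+\cdots=\frac4{\pi^3},
\]
in agreement with \eqref{ram} and \eqref{gou}.

\begin{proof}
Take $\Phi=W^m$ in Lemma \ref{tele}, and use \eqref{DW} and \eqref{leg}. The denominator $L$ cancels. Therefore the bracket is a finite sum, with coefficients linear in $n$, of products of two constant terms in one variable. Each of them is the constant term of some $hX^{-n}$, where $h$ is holomorphic outside $\{0\}\cup[1,\infty)$. The compact set $|X|\le\rho$ does not meet $[1,\infty)$, and integration along its boundary gives the bound $O(\rho^{-n})$ for each factor.
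\end{proof}

\subsection{Identity 2}
Let $m\ge0$, and for $0\le j\le m$ let $v_j(n)$ be the coefficient of $x^n$ in $F^{m-j}E^j/\sqrt{1-x}$. Put
\[
A_n=\sum_{j=0}^{m}\binom mj v_j(n)\,v_{m-j}(n),
\]
\begin{multline*}
B_n=\sum_{j=0}^{m-1}\binom{m-1}{j}\Bigl\{v_{j+1}(n)\,v_{m-j}(n)\\
+\sigma\,v_j(n-1)\bigl[v_{m-1-j}(n)-v_{m-1-j}(n-1)\bigr]\Bigr\}.
\end{multline*}
Then
\begin{equation}\label{id2}
\sum_{n=0}^{\infty}\frac{c_n}{4^n}\bigl[(6n+1)A_n-4mB_n\bigr]=\frac{4\sin^m\pi s}{\pi^{m+1}}.
\end{equation}
For $m=0$ this is the first series in \eqref{ram}. For $s=\frac12$ it is a series of rational numbers with sum $4/\pi^{m+1}$.

\begin{proof}
Take $a=1$ in \eqref{id1}, and let $G=W^m/\sqrt K$. In $R_n$ we write
\[
2n(1+x+y)=6n-2n(1-x)-2n(1-y),
\]
and we use
\[
n\langle(1-x)G\rangle_n=\langle(1-x)y\,G_y\rangle_n,\qquad n\langle(1-y)G\rangle_n=\langle(1-y)x\,G_x\rangle_n .
\]
The coefficient of $G$ becomes
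\[
6n+1+x+y+\frac{(x-y)^2-y(1-x)^2-x(1-y)^2}{K}=6n+1,
\]
and the coefficient of $2mW^{m-1}/\sqrt K$ becomes
\begin{multline*}
xy(x-y)^2F'(x)F'(y)-(1-x)y\,W_y-(1-y)x\,W_x\\
=-2E(x)E(y)-\sigma\bigl[x(1-y)+y(1-x)\bigr]F(x)F(y).
\end{multline*}
Now expand the powers of $W$ by the binomial theorem.
\end{proof}

\subsection{Identity 3}
This example shows the kind of reduction that we carry out in general in the next section. Let
\[
V_n=\sum_{j=0}^{n}4^{n-j}\binom{2j}{j}^2\binom{2n-2j}{n-j}.
\]
Then
\begin{equation}\label{id3}
\sum_{n=0}^{\infty}\binom{2n}{n}\frac{V_n^2}{2^{12n}}\,(1080n^5-3240n^4-1086n^3+558n^2+620n+147)=-\frac{96}{\pi^2}.
\end{equation}

\begin{proof}
Take $s=\frac12$ and $m=1$ in \eqref{id2}. Write $v_n=v_0(n)=V_n/16^n$, $w_n=n^2v_nv_{n-1}$, $\beta_n=2n^2+2n+\frac34$ and $\gamma_n=c_n/4^n$. We have
\[
v_1(n)=nv_n-(n-\tfrac12)v_{n-1},\qquad (n+1)^2v_{n+1}=\beta_nv_n-n^2v_{n-1},
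\]
and $8(n+1)\gamma_{n+1}=(2n+1)\gamma_n$. So \eqref{id2} reads
\begin{align*}
\frac4{\pi^2}&=\sum\gamma_n\bigl[(8n^2+2n)v_n^2-4w_n-4n(n-1)v_{n-1}^2\bigr]\\
&=\sum\gamma_n\bigl[(7n^2+\tfrac32n)v_n^2-4w_n\bigr].
\end{align*}
The recurrence implies
\[
w_{n+1}+w_n=\beta_nv_n^2,\qquad 2\beta_nw_n=\beta_n^2v_n^2-(n+1)^4v_{n+1}^2+n^4v_{n-1}^2 .
\]
Multiply the first relation by $8(2n+1)(40n^2+120n+87)\gamma_n$ and the second by $400(2n+1)\gamma_n$, subtract, and sum over $n$. The result is
\[
96\sum\gamma_nw_n=\sum\gamma_nv_n^2\,(1080n^5-3240n^4-1086n^3+726n^2+656n+147),
\]
and \eqref{id3} follows.
\end{proof}

\section{Identities with a polynomial factor}
Let $f(z)={}_2F_1(\frac14,\frac14;1;z)$, so that $f^2=\sum c_n^3z^n$ by Clausen's formula. In this section $U=\sum u_nz^n$ is one of the two functions
\begin{equation}\label{U}
U=(1-z)^{(r-1)/2}f^{\,m}\quad(m=2r),\qquad\qquad U=(1-z)^{-1/2}F^m .
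\end{equation}
In the second case we suppose that $s$ is rational and that
\begin{equation}\label{nonres}
\tfrac12+js+(m-j)(1-s)\notin\Z\qquad(0\le j\le m).
\end{equation}
All sequences of coefficients are indexed by $\Z$, with $u_n=c_n=0$ for $n<0$.

Let $\mathcal H$ be the space spanned by the branches of $U$ on the interval $(0,1)$, and let $B$ and $M$ be the monodromies around $0$ and $1$, taken counterclockwise. The monodromy groups of $f$ and $F$ are irreducible and contain a nontrivial unipotent element, so their Zariski closures contain $SL_2$. Taking the $m$th symmetric power and looking at the local exponents, we get the following properties.
\begin{itemize}
\item[(i)] $\mathcal H$ has dimension $m+1$ and is irreducible under $B$ and $M$.
\item[(ii)] $B$ is unipotent, with a single Jordan block. The monodromy $MB$ along a large circle does not have the eigenvalue $1$.
\item[(iii)] In the first case $M^2=1$. In the second case $-M$ is unipotent.
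\item[(iv)] Up to powers of a logarithm, the branches of $U$ are $O(1)$ at $0$, $O(|1-z|^{-1/2})$ at $1$, and $O(|z|^{-1/2})$ at $\infty$.
\end{itemize}
We put $\mathcal H_1=(M-1)\mathcal H$ and $d=\dim\mathcal H_1$.

Let $\mathcal E$ be the vector space over $\C(z)$ spanned by $U$ and its derivatives. It has the basis $U\,(f'/f)^j$, respectively $U\,(F'/F)^j$, where $0\le j\le m$. We call $g\in\mathcal E$ \emph{admissible} if all its branches are holomorphic away from $0,1,\infty$ and are $O(|1-z|^{-3/4})$ when $z$ tends radially to $1$. Let $\theta=z\,d/dz$ and $\mathcal D=\C[z,z^{-1}][\theta]$. On the coefficients of a Laurent series, $\theta$ acts as multiplication by $n$ and $z$ acts as a shift. The first lemma is a case of a general result on Mellin transforms [11], but we give the short proof.

\begin{lemma}\label{module}
Every admissible function belongs to $\mathcal DU$. The vector space $\mathcal M=\C(\theta)\otimes_{\C[\theta]}\mathcal DU$ has dimension at most $d$ over $\C(\theta)$.
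\end{lemma}

\begin{proof}
By (iii), near $z=1$ we can describe $g\in\mathcal E$ by two meromorphic vectors $(g_1,g_2)$, of lengths $m+1-d$ and $d$, in such a way that $g'$ is described by
\[
\Bigl(g_1',\ g_2'+\frac{N-\frac12}{z-1}\,g_2\Bigr),
\]
where $N$ is a constant nilpotent matrix. If $g$ is admissible, then $g_1$ and $g_2$ are holomorphic. Let $\mathcal V$ be the set of those $g\in\mathcal E$ whose branches are holomorphic away from $0,1,\infty$ and for which $g_1$ is holomorphic. It is a $\mathcal D$-module which contains $U$. As $\mathcal DU$ spans $\mathcal E$, its localization at any point $z_0\ne0$ contains all the elements which vanish at $z_0$ to a sufficiently high order. By differentiating them we get the whole localization of $\mathcal V$; at $z_0=1$ we use that $j+N-\frac12$ is invertible for all $j\in\Z$. Hence $\mathcal DU=\mathcal V$.

Suppose that $k$ elements of $\mathcal V$ are independent over $\C[\theta]$. Applying $1,\theta,\dots,\theta^{l-1}$ to them we get $kl$ elements which are independent over $\C$. Their orders at $0$ and $\infty$ are bounded independently of $l$, because these are regular singular points. At $z=1$ only the $d$ coordinates of $g_2$ have poles, of order at most $l+O(1)$. So $kl\le dl+O(1)$, and $k\le d$.
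\end{proof}

For $\psi\in\mathcal H$ we denote by $\psi_+$ and $\psi_-$ its continuations to the upper and lower half-planes, and we define
\[
I_\psi(\nu)=\int_0^1z^{-\nu-1}\psi\,dz,\qquad\qquad J_\psi(\nu)=\int_1^\infty z^{-\nu-1}\psi_+\,dz .
\]
By (iv) they are holomorphic for $\re\nu<0$ and $\re\nu>-\frac12$ respectively. We extend $I$ and $J$ multiplicatively to the quadratic expressions $Q\in\Sym^2\mathcal H_1$.

\begin{lemma}\label{indep}
If $Q\in\Sym^2\mathcal H_1$ and $J_Q(n)=0$ for all large integers $n$, then $Q=0$.
\end{lemma}

\begin{proof}
The function
\[
h(\tau)=\int_0^\tau\psi_+(e^t)\,\varphi_+(e^{\tau-t})\,dt
\]
is analytic for $0\le\operatorname{Im}\tau<\pi$, $\tau\ne0$. Its Laplace transforms along the positive and negative real half-axes are $J_\psi J_\varphi$ and $-I_\psi I_\varphi$. By Lerch's theorem, a Laplace transform which vanishes on a progression $\nu,\nu+1,\nu+2,\dots$ comes from the zero function. So the hypothesis on $Q$ is equivalent to $J_Q=0$, and also to $I_Q=0$. Let $\mathcal Q$ be the space of all such $Q$.

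On $(1,\infty)$ we have $\psi_-=(M\psi)_+$, and on $(-\infty,0)$ we have $\psi_+=(B\psi)_-$. For $-\frac12<\re\nu<0$ we rotate the positive axis onto the negative one, through the upper half-plane for $\psi$ and through the lower one for $B\psi$. With $q=e^{2\pi i\nu}$ this gives $I_{B\psi}+J_{MB\psi}=q\,(I_\psi+J_\psi)$. In other words,
\begin{equation}\label{conn}
I_\psi=-J_{C(q)\psi},\qquad C(q)=(MB-q)(B-q)^{-1}=1+(M-1)B(B-q)^{-1}.
\end{equation}
The map $C(q)$ preserves $\mathcal H_1$ and is the identity on $\mathcal H/\mathcal H_1$. If $Q\in\mathcal Q$, then $J_{C(q)Q}(\nu)$ vanishes in the strip, and so it vanishes for all non-integral $\nu$ with $\re\nu>-\frac12$. Keeping $q$ fixed and using Lerch's theorem again, we see that $C(q)$ preserves $\mathcal Q$. Therefore $\mathcal Q$ is also preserved by
\[
Y(q)=C(q)^{-1}C'(q)=\bigl(1-C(q)^{-1}\bigr)(B-q)^{-1},
\]
acting as a derivation, and by each coefficient of its Laurent expansion at $q=1$.

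By (ii), $C(q)^{-1}$ is holomorphic at $q=1$, and the Smith normal form shows that $(B-q)^{-1}$ is there the sum of a holomorphic matrix and a meromorphic matrix of rank one. The restriction of $Y(q)$ to $\mathcal H_1$ does have a pole at $q=1$, because its trace is the logarithmic derivative of $\det(MB-q)/\det(B-q)$. So its leading coefficient has rank one, say $\psi\mapsto\lambda(\psi)\,e$ with $e\in\mathcal H_1$. This coefficient sends $Q\in\mathcal Q$ to the product $e\cdot\partial_\lambda Q\in\mathcal Q$, where $\partial_\lambda$ is the derivation which extends $\lambda$. Thus $J_e\,J_{\partial_\lambda Q}=0$. As $J$ is injective on $\mathcal H_1$, we get $\partial_\lambda Q=0$.

Let $\mathcal S\subset\mathcal H_1$ be the span of all the first derivatives of the elements of $\mathcal Q$. We have just seen that $\mathcal S\subset\ker\lambda$. Moreover $\mathcal S$ is stable under $C(q)$, and expanding \eqref{conn} at $q=0$ we get $(M-1)B^{-j}\mathcal S\subset\mathcal S$ for all $j\ge0$. So the space $\mathcal S'=\sum_{j\ge0}B^{-j}\mathcal S$ is stable under $B$ and $M$, and $(M-1)\mathcal S'\subset\mathcal S\ne\mathcal H_1$. By (i), $\mathcal S'=0$. Hence $\mathcal Q=0$.
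\end{proof}

\begin{lemma}\label{reduce}
Let $\sum g_nz^n$ and $\sum h_nz^n$ be admissible, with rational coefficients. Let $p\in\Q[n]$, and let $z_0\in\Q$ with $0<|z_0|<1$. Then there is $P\in\Q[n]$ such that
\[
\sum_{n=0}^{\infty}c_n\,g_nh_n\,p(n)\,z_0^n=\sum_{n=0}^{\infty}c_n\,u_n^2\,P(n)\,z_0^n .
\]
\end{lemma}

\begin{proof}
We first show that the shifts of the element $U\cdot U$ span $\Sym^2\mathcal M$ over $\C(\theta)$. If $\psi=(M-1)\varphi$, then $J_\psi(n)$ is the integral of $z^{-n-1}\varphi$ along a contour surrounding $[1,\infty)$. Since $\varphi$ satisfies every linear differential equation that $U$ satisfies, integration by parts shows that $U\mapsto J_\psi(n)$ defines a map from $\mathcal M$ to the sequences defined for large $n$, compatible with $\theta$ and with the shift. So a recurrence satisfied by $U\cdot U$ in $\Sym^2\mathcal M$ is satisfied by all the sequences $J_Q(n)$. By Lemma \ref{indep} its order is at least $d(d+1)/2$, and by Lemma \ref{module} this is at least $\dim\Sym^2\mathcal M$. The assertion follows.

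Now let $\mathcal N$ be the $\C[n]$-module generated by all the sequences $c_{n+l}u_{n+i}u_{n+j}$, and let $\mathcal N_0$ be the submodule generated by the sequences $c_{n+l}u_{n+l}^2$. By the first step, every element of $\mathcal N$, multiplied by a suitable nonzero polynomial, agrees with an element of $\mathcal N_0$ for large $n$. The difference has finite support, so it is killed by another nonzero polynomial. Hence $\mathcal N/\mathcal N_0$ is a torsion module. We claim that it is zero.

The Fuchsian equation of $U$ gives a recurrence
\[
b_0(n)u_n+b_1(n)u_{n-1}+\dots+b_k(n)u_{n-k}=0\qquad(n\in\Z).
\]
By (ii), all the roots of $b_0$ are integers and no root of $b_k$ is an integer. The recurrence $nc_n=(n-\frac12)c_{n-1}$ has the same property. Let $\mathcal W_t$ be the module generated by the finitely many products with $t\le l,i,j\le t+k$. There is a polynomial $b\ne0$ such that $b(n)\mathcal W_0\subset\mathcal N_0$, and shifting we get $b(n+t)\mathcal W_t\subset\mathcal N_0$.

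We localize at a point $\alpha\in\C$. Then $b(n+t)$ is a unit for large $|t|$, so $\mathcal W_t\subset\mathcal N_0$ for these $t$. If $\alpha\notin\Z$, the recurrences can be run forwards, and any given product lies in $\mathcal W_t$ when $t$ is sufficiently negative. If $\alpha\in\Z$, they can be run backwards, and the same holds when $t$ is sufficiently large. So every localization of $\mathcal N/\mathcal N_0$ vanishes, which proves the claim.

By Lemma \ref{module}, the sequence $c_ng_nh_np(n)$ lies in $\mathcal N$. Therefore
\[
c_ng_nh_np(n)=\sum_l p_l(n)\,c_{n+l}u_{n+l}^2\qquad(n\in\Z)
\]
for finitely many polynomials $p_l$. Applying a $\Q$-linear projection $\C\to\Q$, we may suppose that their coefficients are rational. All these sequences have polynomial growth, so we can take $P(n)=\sum_lz_0^{-l}p_l(n-l)$.
\end{proof}

\subsection{Identity 4}
Let $r\ge0$, and let the integers $U_r(n)$ be defined by
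\[
\sum_{n=0}^{\infty}U_r(n)z^n=(1-64z)^{(r-1)/2}\Biggl(\,\sum_{n=0}^{\infty}\binom{2n}{n}^3z^n\Biggr)^{r}.
\]
Then there is a polynomial $P_r\in\Q[n]$ such that
\begin{equation}\label{id4}
\sum_{n=0}^{\infty}\binom{2n}{n}\,U_r(n)^2\,\frac{P_r(n)}{2^{20n}}=\frac1{\pi^{2r+1}}.
\end{equation}
For example, the sequence $U_2=1,-16,-528,-20992,\dots$ gives a series for $1/\pi^5$.

\begin{proof}
Let $U$ be the first function in \eqref{U}, so that $U_r(n)=64^nu_n$. We take $a=2$, $s=\frac12$ and $m=2r$ in \eqref{id1}. The bracket is a combination, with coefficients in $\Q[n]$, of products of two constant terms $[x^0]\,hX^{-n}$, where
\[
h=x^i(1-x)^{j-1/2}F^{m-l}E^l,\qquad i,j\in\Z,\quad 0\le l\le m.
\]
Let $z=-X/4=x^2/(4x-4)$. This map has degree $2$, with the involution $x^*=x/(x-1)$, and
\[
\frac{dx}{x}=\frac{1-x}{2-x}\cdot\frac{dz}{z}.
\]
Taking the trace preserves residues. Hence
\[
[x^0]\,hX^{-n}=(-4)^{-n}[z^n]\,g,\qquad g(z)=k(x)+k(x^*),\qquad k(x)=\frac{1-x}{2-x}\,h(x).
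\]
We check that $g$ is admissible. By the classical quadratic transformation,
\[
F(x)=(1-x)^{-1/4}f(z),\qquad\qquad\sqrt{1-z}=\frac{2-x}{2\sqrt{1-x}}.
\]
So $k(x)$ is a linear combination of the functions $U\,(f'/f)^j$ with coefficients in $\Q(x)$, and $g$ is such a combination with coefficients in $\Q(z)$. The only singularities of the branches of $k$ are at $x=0,1,\infty$, which lie over $z=0,\infty$, and at $x=2$, where there is at most a simple pole. As $x=2$ is the ramification point over $z=1$, the branches of $g$ are $O(|1-z|^{-1/2})$ there.

Thus $4/\pi^{2r+1}$ is a finite sum of series like those of Lemma \ref{reduce}, with $z_0=1/64$. This proves \eqref{id4}.
\end{proof}

\subsection{Identity 5}
Let $m\ge0$, let $s$ be a rational number satisfying \eqref{nonres}, and let $u_n$ be the coefficient of $z^n$ in $F^m/\sqrt{1-z}$. Then there is a polynomial $P\in\Q[n]$ such that
\begin{equation}\label{id5}
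\sum_{n=0}^{\infty}c_n\,u_n^2\,\frac{P(n)}{4^n}=\frac{\sin^m\pi s}{\pi^{m+1}}.
\end{equation}
Condition \eqref{nonres} holds for all $m$ when $s=\frac13$. So every power of $1/\pi$ occurs.

\begin{proof}
The functions $F^{m-j}E^j/\sqrt{1-z}$, and their products by $z$, are admissible. Apply Lemma \ref{reduce}, with $z_0=1/4$, to each term of \eqref{id2}.
\end{proof}

\section{The new series are not of modular type}
We say that a power series $y(z)$ is \emph{modular} if there is a modular function $z(\tau)$ for a subgroup of finite index in $SL_2(\Z)$, vanishing at $i\infty$, such that $y(z(\tau))$ is a meromorphic modular form. This is the case for $\sum c_n^3z^n$ and for all its powers.

\begin{proposition}
Let $U$ be either of the functions \eqref{U}, with $m\ge3$. Then $y(z)=\sum c_nu_n^2z^n$ is not modular.
\end{proposition}

\begin{proof}
Suppose that $y$ is modular, of weight $w$. Along any branch, as $z\to0$, the point $\tau$ tends to a cusp or to an interior zero of $z(\tau)$. So the part of that branch which contains the lowest power of $z$ has the form $\alpha z^e(\log z+\beta)^w$ or $\alpha z^e$. We exhibit a branch for which this fails.

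Let $\psi=(M-1)U$. For $n\ge0$ we have
\[
u_n=-\frac{J_\psi(n)}{2\pi i},\qquad\qquad c_n=\frac1\pi\int_1^\infty\frac{z^{-n-1}\,dz}{\sqrt{z-1}}.
\]
Hence $y$ is a Cauchy integral, and its jump across $(1,\infty)$ is a nonzero multiple of the multiplicative convolution of $\psi_+$, $\psi_+$ and $(z-1)^{-1/2}$. We continue this convolution to $(0,1)$ as in the proof of Lemma \ref{indep}, and we write $z=e^{-t}$. Then the branch obtained by turning around $z=1$ is $y+\kappa h(t)$, where $\kappa\ne0$ and $h$ is the convolution, on $t>0$, of $\psi(e^{-t})$, $\psi(e^{-t})$ and $(1-e^{-t})^{-1/2}$.

By irreducibility, the continuation of $f$ or $F$ around $1$ has a logarithmic term at $0$. Therefore $\psi(e^{-t})=\alpha(t+\beta)^m-1+O(e^{-t/2})$ with $\alpha\ne0$, and the expansion of its Laplace transform at $\nu=0$ is
\[
\frac{\alpha\,m!}{\nu^{m+1}}\bigl(e^{\beta\nu}+O(\nu^m)\bigr).
\]
The Laplace transform of $(1-e^{-t})^{-1/2}$ is
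\[
\frac{\Gamma(\nu)\Gamma(\frac12)}{\Gamma(\nu+\frac12)}=\frac{4^\nu}{\nu}\Bigl(1-\frac{\pi^2}{6}\nu^2+O(\nu^3)\Bigr).
\]
Multiplying and using $m\ge3$, we see that, up to an exponentially small error, our branch is a nonzero multiple of a polynomial
\[
\frac{(t+\gamma)^{2m+2}}{(2m+2)!}-\frac{\pi^2}{6}\cdot\frac{(t+\gamma)^{2m}}{(2m)!}+\cdots,\qquad\gamma=2\beta+\log4,
\]
where the omitted terms have lower degree. This is not a power of a linear polynomial, and we have a contradiction.
\end{proof}

\subsection*{Conclusion}
Series of Ramanujan type which are not modular exist for arbitrarily high powers of $1/\pi$, and the series \eqref{ram} and \eqref{gou} are the first members of infinite families. Our results have two limitations. The coefficients of the new series are holonomic rather than hypergeometric, so we do not decide whether there is a purely hypergeometric Ramanujan series for $1/\pi^5$. Also, \eqref{id1} and \eqref{id2} are explicit for every power, but we have no closed form for the polynomials in \eqref{id4} and \eqref{id5}. We have not been able to apply the method to the conjectural series for $1/\pi^2$ over $\Q(\sqrt5)$ in [1].

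\end{document}
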